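\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\prob}{\mathsf{P}}
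\newcommand{\expect}{\mathsf{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\off}{off}
\numberwithin{equation}{section}

\begin{document}

\title{Learning transport from encounters:\\
diffusing tracers reveal the coherent sets of every incompressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coherent sets of a flow with diffusion are encoded in the leading singular functions of its transfer operator. We show that they can be recovered from a number of tracer trajectories that does not depend on the flow. No bound on the incompressible velocity field or on any of its derivatives is assumed. The only input is a table of how often two tracers were seen close to each other, and positions may be noisy or missing. The spectrum of this table converges, uniformly over all flows, to that of an operator on trajectory space which contains no scale parameter. This holds even if the typical tracer has no neighbor in a typical snapshot. Two such tables enclose every singular value of the true, unregularized transfer operator between two nearby time horizons. The number of tracers is optimal up to logarithms, and in dimensions two and three isolated spectral values are estimated at the optimal parametric rate.
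\end{abstract}

\section{Introduction}

A \emph{coherent set} is a moving body of fluid that exchanges little material with its surroundings over a long time. Ocean eddies and the polar vortex are the standard examples. Geometric methods look for the barriers that enclose such sets~\cite{Haller}. Probabilistic methods obtain the sets from the singular functions of a transfer operator~\cite{FSM,Fr13,DJM}, or from the dynamic Laplacian, which describes the limit of small diffusion~\cite{Fr15}.

Often the velocity field is unknown, and one has only the trajectories of $m$ tracers. Banisch and Koltai~\cite{BK} extended diffusion maps~\cite{CL} to such data by averaging a kernel of width $\sqrt\eps$ over time. For deterministic flows they proved pointwise convergence to a regularized transfer operator. They asked whether the parameter $\eps$ can be removed, and they left stochastic dynamics and noisy observations open. Closely related networks record the encounters between trajectories~\cite{RP,PS,BKP,SVSP}.

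For deterministic flows, there are now finite element methods for the dynamic Laplacian~\cite{FJ} and spectral convergence rates for time-integrated graph Laplacians~\cite{TJZL}. Transfer operators of stochastic systems have been estimated by canonical correlations~\cite{WN,KHMN}, spectral thresholding~\cite{LP} and entropic regularization~\cite{BSSS}. The error bounds that we know of either concern a regularized operator or depend on the regularity of the flow map or of the transition density. This is a serious restriction, since stirring destroys exactly this regularity. The boundary layers of a coherent set become arbitrarily thin as the P\'eclet number grows, and one would expect to need ever more tracers to resolve them.

We prove that this is not so if the tracers themselves diffuse. Let $\kappa$ be a lower bound on the diffusivity, let $d$ be the dimension, and observe the tracers during time windows of length $\tau$, with $\kappa\tau\le1$. Then the following hold \emph{uniformly over all incompressible flows}. (i)~The spectrum of the matrix of encounter counts converges to that of an $\eps$-free operator. (ii)~Two such matrices yield the singular values and functions of the true transfer operator, up to a shift of its endpoints by $\tau$. (iii)~Up to logarithms, a multiple of $(\kappa\tau)^{-d/2}$ tracers is enough, and no method can do with fewer. (iv)~The encounter radius may be far below the connectivity radius $(\log m/m)^{1/d}$ used in the theory of graph Laplacians~\cite{GGHS}. What limits it is the capacity of a ball and not its volume.

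The tools are classical: Nash's heat kernel bound~\cite{Nash}, an energy estimate in the manner of Kipnis and Varadhan~\cite{KV}, Khasminskii's moment argument~\cite{Kh}, and the approximation of integral operators by kernel matrices with deleted diagonal~\cite{KG}. The point is that none of them sees an incompressible drift, and that the Markov property leads from their time-averaged conclusions back to the transfer operator.

Section~\ref{sec:frame} fixes the dynamics. Section~\ref{sec:main} contains the construction and the main result, Theorem~\ref{thm:main}. Section~\ref{sec:lower} gives lower bounds. The longer proofs are in the appendix.

Matrices built from data are set in bold and operators in calligraphic type. We write $\|\cdot\|$ for Hilbert space norms and operator norms, and $\sigma_1\ge\sigma_2\ge\dots$ for singular values, continued by zeros for a matrix. Unless stated otherwise, constants $C,c>0$ depend only on the state space and on the recording probability $p$ introduced below.

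\section{Transfer operators for diffusing tracers}\label{sec:frame}

Let $\M$ be a smooth, closed, connected submanifold of a Euclidean space, of dimension $d\ge2$, with normalized volume $\mu$. A tracer is a diffusion $X_t$ on $\M$ with generator
\begin{equation}\label{eq:gen}
f\mapsto u_t\cdot\nabla f+\dv(a_t\nabla f),\qquad \dv u_t=0,\qquad a_t=a_t^{T}\ge\kappa\,\Id ,
\end{equation}
where $\kappa>0$. The coefficients are smooth in space and time, but \emph{no upper bound on them or on their derivatives is used}. The tracer starts with law $\mu$, and so it has law $\mu$ at all times.

For $s\le t$ the transfer operator on $L^2(\mu)$ is
\[
\T_{s,t}f(y)=\expect[f(X_s)\mid X_t=y].
\]
It is the solution operator of $\partial_tv+u\cdot\nabla v=\dv(a\nabla v)$. Its first singular value is one and belongs to the constants. Further singular values close to one indicate coherent sets, and the right singular functions locate these sets at time $s$~\cite{Fr13,DJM}.

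Besides the Markov property, we need only two standard facts.

(a) \emph{Energy inequality.} If $v_t=\int_s^t\T_{r,t}F_r\,\dd r$ with $F$ square integrable, then
\begin{equation}\label{eq:energy}
\tfrac12\|v_t\|^2+\kappa\int_s^t\|\nabla v_r\|^2\dd r\le\int_s^t\langle F_r,v_r\rangle\,\dd r .
\end{equation}
The drift drops out because $\langle u\cdot\nabla v,v\rangle=0$.

(b) \emph{Nash's bound.} The transition density with respect to $\mu$ satisfies
\begin{equation}\label{eq:nash}
\rho_{s,t}(x,y)\le C\big(1+(\kappa(t-s))^{-d/2}\big).
\end{equation}
Indeed, for mean-zero solutions we have $\frac{\dd}{\dd t}\|v\|^2\le-2\kappa\|\nabla v\|^2$, and $\|v\|_{L^1}$ does not increase. Nash's inequality $\|v\|^{2+4/d}\le C\|\nabla v\|^2\|v\|_{L^1}^{4/d}$ then gives $\|\T_{s,t}\|_{L^1\to L^2}\le1+C(\kappa(t-s))^{-d/4}$. The adjoint obeys the same bound, and splitting $[s,t]$ in half yields~\eqref{eq:nash}; see~\cite{Nash}.

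\section{Encounters in trajectory space}\label{sec:main}

\subsection{An $\eps$-free operator}

Let $\E_rf=f(X_r)$. This is an isometry from $L^2(\mu)$ into the space of square integrable functions of a whole trajectory. The projection $\cP_r=\E_r\E_r^*$ is the conditional expectation given $X_r$, and $\E_t^*\E_s=\T_{s,t}$ for $s\le t$. For a time window $I$ of length $\tau$, define
\begin{equation}\label{eq:Q}
\Q_I=\frac1\tau\int_I\cP_r\,\dd r .
\end{equation}
This is a reversible Markov operator on trajectories, with $0\le\Q_I\le\Id$ and $\|\Q_I\|=1$. It picks a time in $I$ and draws a new trajectory through the point occupied at that time. Averages of projections of this kind are familiar from multi-set canonical correlation analysis~\cite{Carroll}.

If $I$ begins at $t_0$, then $\E_{t_0}^*\Q_I\E_{t_0}$ is the time average of $\T_{t_0,r}^*\T_{t_0,r}$, which is the type of operator considered in~\cite{BK}. For a deterministic flow, $\Q_I$ would be the identity, and this is why smoothing is needed there. For diffusing tracers, $\Q_I$ carries the information that we want.

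\begin{lemma}\label{lem:sandwich}
For $s\le t$, $I=[s-\tau,s]$, $J=[t,t+\tau]$ and every $k$,
\[
\sigma_k(\T_{s-\tau,t+\tau})\le\sigma_k(\Q_I\Q_J)\le\sigma_k(\T_{s,t}).
\]
\end{lemma}
\begin{proof}
The Markov property gives $\cP_{r_1}\cP_{r_2}\cP_{r_3}=\cP_{r_1}\cP_{r_3}$ for $r_1\le r_2\le r_3$. Hence
\begin{equation}\label{eq:markov}
\Q_I\Q_J=\Q_I\cP_s\cP_t\Q_J,\qquad \cP_{s-\tau}\Q_I\Q_J\cP_{t+\tau}=\cP_{s-\tau}\cP_{t+\tau}.
\end{equation}
The operator $\cP_s\cP_t=\E_s\T_{s,t}^*\E_t^*$ has the singular values of $\T_{s,t}$, and multiplication by contractions does not increase singular values.
\end{proof}

\subsection{Encounter matrices}

\paragraph{The data.} We release $m\ge3$ independent tracers $X^1,\dots,X^m$ and fix $0<\eps\le\eps_0$, where $\eps_0\le1/e$ depends only on $\M$. Each window is divided into $n$ equal parts. One snapshot is taken at a uniformly random time in each part.

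In a snapshot at time $r$, each tracer is recorded with probability $p\in(0,1]$. Its reported position $Y^i_r$ is drawn from $\cN(X_r^i,\cdot)$, where $\cN$ is any Markov kernel on $\M$ that preserves $\mu$ and moves points by at most $\sqrt\eps$. Exact positions are a special case. All these random choices are independent.

For $i\ne j$, let $\mathbf N_I(i,j)$ be the number of snapshots in $I$ in which both tracers are recorded and $\|Y^i_r-Y^j_r\|^2\le\eps$. Put $\mathbf N_I(i,i)=0$. The \emph{encounter matrix} is
\begin{equation}\label{eq:bQ}
\bQ_I=\mathbf N_I/\|\mathbf N_I\| ,
\end{equation}
or zero if there is no encounter. Computing it requires no knowledge of $\M$, $u$, $a$, $p$ or $\cN$.

\paragraph{The error.} Put $\theta=\min\{\kappa\tau,1\}$. Let $\gamma(\eps)=\log(1/\eps)$ if $d=2$ and $\gamma(\eps)=\eps^{1-d/2}$ if $d\ge3$. Up to a constant, $1/\gamma(\eps)$ is the capacity of a ball of radius $\sqrt\eps$. Define
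\begin{equation}\label{eq:eta}
D=\frac{\gamma(\eps)}{\theta}+\frac{\eps^{-d/2}}{n},\qquad
\eta=\frac\eps\theta+\sqrt{\frac{\log(1/\eps)}{n}}+\log m\,\sqrt{\frac Dm}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $I,J$ be windows of length $\tau$ that are equal or do not overlap. For all dynamics of the form~\eqref{eq:gen}, the random variable
\[
\Delta=\sup_k\big|\sigma_k(\bQ_I\bQ_J)^2-\sigma_k(\Q_I\Q_J)^2\big|
\]
satisfies $\expect\Delta\le C\eta$, with $C$ depending only on $\M$ and $p$. In particular, for $I=[s-\tau,s]$, $J=[t,t+\tau]$, $s\le t$, and all $k$ simultaneously,
\begin{equation}\label{eq:bracket}
\sigma_k(\T_{s-\tau,t+\tau})^2-\Delta\ \le\ \sigma_k(\bQ_I\bQ_J)^2\ \le\ \sigma_k(\T_{s,t})^2+\Delta .
\end{equation}
\end{theorem}
\begin{proof}
The proof is given in Appendices~\ref{app:bias}--\ref{app:main}. It has two ideas. A stirred function may have arbitrarily steep gradients at any given moment, but by~\eqref{eq:energy} it cannot have them for long. Therefore blurring at scale $\sqrt\eps$ changes the time average $\Q_I$ only by $C\eps/\theta$. Next, by~\eqref{eq:nash}, no incompressible flow can hold two diffusing tracers close together for long. Therefore the encounters of a tracer are spread over many partners, and the random matrix concentrates.
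\end{proof}

We add some comments.
\begin{enumerate}[(a)]
\item The bound depends neither on the P\'eclet number nor on the time $t-s$ between the windows, during which nothing has to be observed.
\item The case $I=J$ gives the eigenvalues of $\Q_I$, since $\sigma_k(\bQ_I^2)=\sigma_k(\bQ_I)^2$.
\item In~\cite{BK} each snapshot is normalized separately, with its diagonal. For very sparse snapshots that matrix is dominated by its diagonal. We delete the diagonal, sum over time, and normalize once.
\item The snapshot times are random because the velocity is unbounded. A flow could otherwise scramble the fluid just before each snapshot and restore it just afterwards.
\end{enumerate}

For most endpoints, the two sides of~\eqref{eq:bracket} are close.

\begin{corollary}\label{cor:typical}
Let $\tau\le L/4$. For every $k$, the mean of $\expect|\sigma_k(\bQ_I\bQ_J)^2-\sigma_k(\T_{s,t})^2|$ over the triangle $\tau\le s\le t\le L-\tau$ is at most $C(\tau/L+\eta)$.
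\end{corollary}
\begin{proof}
The function $g(s,t)=\sigma_k(\T_{s,t})^2$ takes values in $[0,1]$. The triangle and its translate by $(-\tau,\tau)$ differ by a fraction at most $C\tau/L$ of their area. So the mean of $g(s,t)-g(s-\tau,t+\tau)$ is at most $C\tau/L$, and~\eqref{eq:bracket} applies.
\end{proof}

\subsection{Coherent sets from encounter matrices}

We turn to the singular vectors, on which spectral clustering operates. Keep the windows of~\eqref{eq:bracket} and write $\sigma_j^-=\sigma_j(\T_{s-\tau,t+\tau})$ and $\sigma_j^+=\sigma_j(\T_{s,t})$. Let $f_1,f_2,\dots$ be orthonormal right singular functions of $\T_{s-\tau,t+\tau}$. The true transport coordinates of the tracers are the vectors
\[
x_j=m^{-1/2}\big(f_j(X^i_{s-\tau})\big)_{i=1}^m,\qquad \expect\|x_j\|^2=1 .
\]

\begin{theorem}\label{thm:vectors}
Suppose that $\sigma_k^->0$ and $\sigma_k^+>\sigma_{k+1}^+$. Let $\mathbb V_k\subset\R^m$ be spanned by $k$ leading left singular vectors of $\bQ_I\bQ_J$. Then
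\begin{equation}\label{eq:vectors}
\expect\sum_{j=1}^k\dist(x_j,\mathbb V_k)^2\le
\frac{\sum_{j\le k}\big((\sigma_j^+)^2-(\sigma_j^-)^2\big)+Ck^2\eta/\sigma_k^-}{(\sigma_k^+)^2-(\sigma_{k+1}^+)^2}.
\end{equation}
\end{theorem}
\begin{proof}
This is shown in Appendix~\ref{app:vectors}.
\end{proof}

Suppose, for example, that there are $k$ long-lived and internally mixed coherent sets, in the sense that $\sigma_k^-\ge1-\delta\ge3/4$ and $\sigma_{k+1}^+\le1/2$. Then the right-hand side is at most $Ck(\delta+k\eta)$, whatever the shapes of the sets. In general, the sum in the numerator has mean at most $Ck\tau/L$ over the endpoints, by the proof of Corollary~\ref{cor:typical}.

\subsection{Choosing the parameters}

\paragraph{Number of tracers.} For a small target accuracy $\delta$, take $\eps=\delta\theta$ and $n\ge\delta^{-2}\log(1/\eps)$. Then $\eta\le C\delta$ as soon as
\begin{equation}\label{eq:complexity}
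\frac{m}{\log^2m}\ge\delta^{-1-d/2}\,\theta^{-d/2},
\end{equation}
with an additional factor $\log(1/\eps)$ on the right if $d=2$. Thus the length that the tracers must resolve is $\sqrt{\kappa\tau}$, and not the thickness of a boundary layer or filament. In Corollary~\ref{cor:typical}, with $\kappa L$ fixed, the choice $\tau=\delta L$ gives the rate $m^{-1/(d+1)}$ up to logarithms.

\paragraph{Encounter radius.} Fix $\theta$ and suppose that snapshots are plentiful. Then $\eta\to0$ whenever $\eps\to0$ and $\gamma(\eps)=o(m/\log^2m)$, and the limit is the same for all such choices. In dimension three this allows any radius $\sqrt\eps\gg\log^2m/m$. In dimension two it even allows $\eps=e^{-\sqrt m}$.

The range is sharp up to the logarithms. For $u=0$ and $a=\kappa\,\Id$, two tracers come within $3\sqrt\eps$ of each other during a fixed window with probability $O(1/\gamma(\eps))$, by the volume estimate for the Wiener sausage~\cite{Spitzer}. If $m=o(\gamma(\eps))$, most tracers therefore meet no other tracer.

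\paragraph{The parametric rate.} In the physical dimensions, isolated singular values converge as fast as a sample mean.

\begin{theorem}\label{thm:rate}
In the setting of Theorem~\ref{thm:main}, let $d\in\{2,3\}$, $\eps=m^{-1/2}$ and $n\ge m\log m$. Suppose that $|\sigma_k(\Q_I\Q_J)-\sigma_j(\Q_I\Q_J)|\ge g>0$ for all $j\ne k$. For every $\alpha>0$ there is $C'=C'(\M,p,\theta,g,\alpha)$ such that
\[
\prob\big[\,|\sigma_k(\bQ_I\bQ_J)-\sigma_k(\Q_I\Q_J)|>C'm^{-1/2}\big]\le\alpha .
\]
\end{theorem}
\begin{proof}
This is shown in Appendix~\ref{app:rate}.
\end{proof}

\begin{remark}[Walls]
Theorems~\ref{thm:main} and~\ref{thm:vectors} also hold in a smooth bounded domain, with $u$ tangent to the boundary and no diffusive flux through it, if $\eps/\theta$ is replaced by $\sqrt\eps/\theta$ in~\eqref{eq:eta}. The only change is in~\eqref{eq:form} below. The kernel loses mass in a boundary layer of width $C\sqrt\eps$, and the integral of $f^2$ over this layer is at most $C\sqrt\eps\|f\|_{H^1}^2$.
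\end{remark}

\section{Can one do with less?}\label{sec:lower}

The number of tracers, the rate, the shift of the endpoints and the diffusion of the tracers are all needed. To show this, let $\M$ be the flat unit torus and $a=\kappa\,\Id$, and fix $s<t$ and the windows of~\eqref{eq:bracket}. An \emph{estimator} may be any function of the exact positions of the $m$ tracers at finitely many times. These times may be random, arbitrarily numerous and outside the windows, but they are chosen independently of the flow and of the tracers.

\begin{theorem}\label{thm:lower}
In (ii)--(iv), the constant $c_0>0$ depends only on $d,\kappa,\tau$ and $t-s$.
\begin{enumerate}[(i)]
\item For every $\delta\in(0,1/2)$ there is $c_\delta=c_\delta(d)>0$ with the following property. Let $t-s\le\tau$ and $m\le c_\delta(\kappa\tau)^{-d/2}$. For every estimator $\mathbb V$ whose values are two-dimensional subspaces of $\R^m$, there is a flow with $\sigma_2^-\ge1-\delta$ and $\sigma_3^+\le\delta$ such that
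\[
\expect\dist(x_2,\mathbb V)^2\ge1-\delta-2/m .
\]
\item For every estimator of $\sigma_2(\Q_I\Q_J)$ there is a flow for which the error is at least $c_0m^{-1/2}$ with probability at least $1/3$. The flow can be chosen to satisfy the gap condition of Theorem~\ref{thm:rate} with $g=c_0$.
\item For every $m$ and every estimator of $\sigma_2(\T_{s,t})$ there is a flow for which the error is at least $c_0$ with probability at least $1/3$.
\item Suppose that the observed tracers solve $\dot x=u_t(x)$ without diffusion. For every $m$ and every estimator there is a flow for which the estimator misses the interval $[\sigma_2^-,\sigma_2^+]$ by at least $c_0$ with probability at least $1/3$.
\end{enumerate}
\end{theorem}
\begin{proof}
The flows are constructed in Appendix~\ref{app:lower}.
\end{proof}

Part (i) matches~\eqref{eq:complexity} and Theorem~\ref{thm:vectors}. With fewer than $c_\delta(\kappa\tau)^{-d/2}$ tracers, two almost perfectly coherent sets may be present, and yet no method assigns the tracers to them appreciably better than by guessing.

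\section{Conclusion}

For diffusing tracers, the space-time construction of~\cite{BK} has the $\eps$-free limit~\eqref{eq:Q}. Counting encounters approximates its spectrum, and through it the coherent sets of the true transfer operator, at a cost that is the same for laminar and for arbitrarily violent flows.

The proofs use incompressibility, uniform seeding, and independence of the noises that drive different tracers. They cover missing positions and small position errors. They do not cover observations of only some of the coordinates, which were also proposed as a problem in~\cite{BK}. We do not know whether the rate obtained from Corollary~\ref{cor:typical} is optimal.

\appendix
\section{Proofs}

\subsection{The mean encounter operator}\label{app:bias}

Let $k_\eps(y,y')=c_\eps^{-1}\mathbf 1\{\|y-y'\|^2\le\eps\}$, where $c_\eps$ is the largest $\mu$-measure of a Euclidean ball of radius $\sqrt\eps$ centered on $\M$. These measures equal $c_\M\eps^{d/2}(1+O(\eps))$, uniformly in the center~\cite{CL}. Thus $k_\eps\le C\eps^{-d/2}$, the integral of $k_\eps(y,\cdot)$ lies in $[1-C\eps,1]$, and the integral operator $\K$ with kernel $k_\eps$ is a contraction on $L^2(\mu)$.

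Write $\cN f(x)=\int f(y)\,\cN(x,\dd y)$ and $\bar\K=\cN\K\cN^*$. The kernel $\bar k$ of $\bar\K$ is symmetric and nonnegative, obeys the same two bounds, and vanishes at distances above $3\sqrt\eps$. Hence $\G=\Id-\bar\K$ is positive semidefinite, and
\begin{equation}\label{eq:form}
\langle f,\G f\rangle=\frac12\iint\bar k(x,x')\big(f(x)-f(x')\big)^2\dd\mu\,\dd\mu+\int(1-\bar\K\mathbf1)f^2\dd\mu\le C\eps\|f\|_{H^1}^2 .
\end{equation}
For the double integral, write the difference as an integral of $\nabla f$ along a geodesic, and use the Cauchy--Schwarz inequality and the invariance of the Liouville measure.

Fix the snapshot times, and let $r_1<\dots<r_n$ be those in $I$. The \emph{record} $Z$ of a tracer consists of its trajectory and, for each snapshot in $I\cup J$, the indicator $\xi_r$ of being recorded and the position $Y_r$. We draw $Y_r$ even if $\xi_r=0$. Given the times, the records $Z_1,\dots,Z_m$ are independent and identically distributed. Let $\mathbb H$ be the $L^2$ space of their law, and regard $\E_r$ as a map into $\mathbb H$. Define
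\[
W_I(Z,Z')=\frac1{np^2}\sum_{l=1}^n\xi_{r_l}\xi'_{r_l}\,k_\eps(Y_{r_l},Y'_{r_l}),
\]
and let $\W_I$ be the integral operator on $\mathbb H$ with this kernel.

\begin{lemma}\label{lem:bias}
We have $\|\W_I\|\le1/p$. Averaged over the snapshot times,
\[
\expect\|\W_I-\Q_I\|\le C\eps/\theta+C\sqrt{\log(1/\eps)/n}.
\]
\end{lemma}
\begin{proof}
We pass through the operators
\[
\Q'=\frac1\tau\int_I\E_r\bar\K\E_r^*\,\dd r,\qquad \Q''=\frac1n\sum_{l=1}^n\E_{r_l}\bar\K\E_{r_l}^* .
\]

\emph{1. Blurring.} Let $I=[t_0,t_0+\tau]$. For $f\in L^2(I\times\M)$ put $F_r=\G^{1/2}f_r$ and $\cS f=\int_I\E_rF_r\,\dd r$. Then $\Q_I-\Q'=\cS\cS^*/\tau$. With $v_r=\int_{t_0}^r\T_{r',r}F_{r'}\dd r'$, the identity $\E_r^*\E_{r'}=\T_{r',r}$ gives
\[
\|\cS f\|^2=2\int_I\langle F_r,v_r\rangle\,\dd r\le2b,\qquad b:=\int_I|\langle F_r,v_r\rangle|\,\dd r .
\]
By~\eqref{eq:energy}, $\int_I\|v_r\|_{H^1}^2\dd r\le(1/\kappa+2\tau)b$. Since $\langle F_r,v_r\rangle=\langle f_r,\G^{1/2}v_r\rangle$, inequality~\eqref{eq:form} yields
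\[
b^2\le C\eps\|f\|^2\int_I\|v_r\|^2_{H^1}\dd r\le C\eps\|f\|^2(1/\kappa+2\tau)\,b .
\]
Therefore $\|\Q_I-\Q'\|\le C\eps/\theta$. As $\Q'$ is Hilbert--Schmidt and $\eps$ is arbitrary, this also shows that $\Q_I$ is compact.

\emph{2. Snapshots.} The operators $\E_{r_l}\bar\K\E_{r_l}^*$ are independent random operators on the $L^2$ space of the trajectory, and $\expect\Q''=\Q'$. Each has norm at most one and squared Hilbert--Schmidt norm at most $C\eps^{-d/2}$. Its Schatten $q$-norm is therefore at most $C$ for $q=2+\log(1/\eps)$. For $q\ge2$ and independent random signs, Schatten norms satisfy~\cite{TJ}
\[
\expect\Big\|\sum_l\pm\mathcal X_l\Big\|_q\le C\sqrt q\,\Big(\sum_l\|\mathcal X_l\|_q^2\Big)^{1/2}.
\]
Symmetrization gives $\expect\|\Q''-\Q'\|\le C\sqrt{q/n}$.

\emph{3. Missing and noisy positions.} Define $\mathcal O_lf=\xi_{r_l}f(Y_{r_l})/p$. Then $\|\mathcal O_l\|=p^{-1/2}$ and $\W_I=n^{-1}\sum_l\mathcal O_l\K\mathcal O_l^*$, so $\|\W_I\|\le1/p$. The conditional expectation of $\mathcal O_lf$ given the trajectory is $\E_{r_l}\cN f$. Given the trajectory, the remainders $(\mathcal O_l-\E_{r_l}\cN)f_l$ are centered and independent. They are thus orthogonal in $\mathbb H$. So the two operators
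\[
(f_l)_l\mapsto n^{-1/2}\sum_l\mathcal O_lf_l,\qquad (f_l)_l\mapsto n^{-1/2}\sum_l\E_{r_l}\cN f_l
\]
on $L^2(\mu)^n$ differ by at most $(np)^{-1/2}$ in norm, and the second is a contraction. Placing $\mathrm{diag}(\K,\dots,\K)$ between each of them and its adjoint gives $\W_I$ and $\Q''$, respectively. Hence $\|\W_I-\Q''\|\le2(np)^{-1/2}+(np)^{-1}$.
\end{proof}

\subsection{Encounters do not last}

\begin{lemma}\label{lem:moments}
For all snapshot times, every fixed record $z$ and every integer $q\ge1$,
\[
\expect\,W_I(z,Z)^q\le C\,q!\,(CD)^{q-1}.
\]
\end{lemma}
\begin{proof}
Let $y_l$ be the reported position of $z$ at time $r_l$. Then $W_I(z,Z)\le\sum_lh_l$, where
\[
h_l=Cn^{-1}\eps^{-d/2}\,\mathbf 1\{\|X_{r_l}-y_l\|\le2\sqrt\eps\},\qquad \expect\sum_lh_l\le C .
\]
We have $r_{l+j}-r_l\ge(j-1)\tau/n$. Bound the terms with $j=0,1$ trivially, and the others by the Markov property and~\eqref{eq:nash}. This gives
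\[
\expect\Big[\sum_{l'\ge l}h_{l'}\Bigm|(X_r)_{r\le r_l}\Big]\le\frac{C\eps^{-d/2}}n+C\int_0^1\min\{\eps^{-d/2},(\theta x)^{-d/2}\}\,\dd x\le CD .
\]
As in~\cite{Kh}, use $(\sum_lh_l)^q\le q!\sum_{l_1\le\dots\le l_q}h_{l_1}\cdots h_{l_q}$, and sum successively over $l_q,\dots,l_2$ under conditional expectations.
\end{proof}

\subsection{Sampling the tracers}

In this subsection the snapshot times are fixed, and $\beta,\beta'$ range over $\{I,J\}$. Let $\bA_\beta(i,j)=W_\beta(Z_i,Z_j)/m$ for $i\neq j$, with zero diagonal. Then $\bQ_\beta=\bA_\beta/\|\bA_\beta\|$. For $\varphi\in\mathbb H$ write
\[
\cR\varphi=m^{-1/2}(\varphi(Z_i))_{i=1}^m,\qquad \F_\beta\varphi=\cR\W_\beta\varphi=m^{-1/2}\big(\langle W_\beta(Z_i,\cdot),\varphi\rangle\big)_{i=1}^m .
\]
By Lemma~\ref{lem:moments}, $\|W_\beta(z,\cdot)\|^2\le CD$ for all $z$, so $\F_\beta:\mathbb H\to\R^m$ is bounded. For fixed $\varphi$, the vector $\F_\beta^*\cR\varphi=m^{-1}\sum_i\varphi(Z_i)W_\beta(Z_i,\cdot)$ is a sample mean with expectation $\W_\beta\varphi$. Hence
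\begin{equation}\label{eq:mean}
\expect\|\F_\beta^*\cR\varphi-\W_\beta\varphi\|^2\le CD\|\varphi\|^2/m .
\end{equation}

We use Rudelson's inequality~\cite{Ru}. For $m$ vectors $v_i$ in a Hilbert space and independent random signs, it states that
\[
\expect\Big\|\sum_i\pm v_i\otimes v_i\Big\|\le C\sqrt{\log m}\,\max_i\|v_i\|\,\Big\|\sum_iv_i\otimes v_i\Big\|^{1/2}.
\]
For at most $m$ independent bounded random vectors, symmetrization and the Cauchy--Schwarz inequality turn this into
\begin{equation}\label{eq:rudelson}
\expect\Big\|\sum_i(v_i\otimes v_i-\expect\,v_i\otimes v_i)\Big\|\le C\sqrt b\,\Big\|\sum_i\expect\,v_i\otimes v_i\Big\|^{1/2}+Cb,
\end{equation}
where $b=\log m\cdot\expect\max_i\|v_i\|^2$.

\begin{lemma}\label{lem:sampling}
If $\zeta=\log m\sqrt{D/m}\le1$, then
\[
\expect\|\F_\beta^*\F_\beta-\W_\beta^2\|\le C\zeta,\qquad \expect\|\bA_\beta\bA_{\beta'}-\F_\beta\F_{\beta'}^*\|\le C\zeta .
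\]
\end{lemma}
\begin{proof}
The first bound is~\eqref{eq:rudelson} for $v_i=m^{-1/2}W_\beta(Z_i,\cdot)$. It implies $\expect\|\F_\beta\|^2\le C$.

For the second, let $\Lambda$ be the largest squared norm of a column of $\bA_I$ or $\bA_J$. We first show that
\begin{equation}\label{eq:column}
\expect\Lambda\le C\big(D/m+D^2\log^3m/m^2\big)\le C\zeta^2/\log m .
\end{equation}
By Lemma~\ref{lem:moments} there is $B=(CD\log m)^2$ with $\prob[W_\beta(Z_i,Z_j)^2>B]\le m^{-8}$ for $i\ne j$. By the Cauchy--Schwarz inequality, the entries above this level contribute at most $CD^2m^{-4}$ to $\expect\Lambda$. Let $\Sigma_{\beta,j}$ be the sum over $i\ne j$ of the remaining values $W_\beta(Z_i,Z_j)^2$. Given $Z_j$, its terms are independent, lie in $[0,B]$ and have mean at most $CD$. Thus $\expect\exp(\Sigma_{\beta,j}/B)\le\exp(CmD/B)$. Jensen's inequality gives $\expect\max_{\beta,j}\Sigma_{\beta,j}\le CmD+B\log(2m)$, which proves~\eqref{eq:column}.

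The diagonal entries of $\bA_\beta\bA_{\beta'}$ are at most $\Lambda$, and those of $\F_\beta\F_{\beta'}^*$ are at most $CD/m$. It remains to compare the off-diagonal parts, which we denote by $\off(\cdot)$. Put
\[
U_{ijl}=m^{-2}\big(W_\beta(Z_i,Z_j)W_{\beta'}(Z_j,Z_l)-\langle W_\beta(Z_i,\cdot),W_{\beta'}(Z_l,\cdot)\rangle\big).
\]
Let $\bM(i,l)=\sum_{j\notin\{i,l\}}U_{ijl}$ for $i\ne l$, with zero diagonal. Then
\[
\off(\bA_\beta\bA_{\beta'})=\bM+(1-2/m)\off(\F_\beta\F_{\beta'}^*).
\]
Since $\|\off(\cdot)\|\le2\|\cdot\|$, it suffices to prove $\expect\|\bM\|\le C\zeta$.

We decouple by a random partition, as in~\cite{dlPG}. For $S\subset\{1,\dots,m\}$, let $\bM_S(i,l)=\sum_{j\in S}U_{ijl}$ if $i,l\notin S$, and zero otherwise. For distinct $i,j,l$, one eighth of all sets $S$ contain $j$ and avoid $i$ and $l$. So $\bM$ is eight times the average of $\off(\bM_S)$ over $S$, and $\expect\|\bM\|\le16\max_S\expect\|\bM_S\|$.

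Fix $S$ and condition on $(Z_i)_{i\notin S}$. The vectors
\[
v_j=m^{-1}\big((W_\beta(Z_i,Z_j))_{i\notin S},\,(W_{\beta'}(Z_l,Z_j))_{l\notin S}\big),\qquad j\in S,
\]
are then independent, and $\bM_S$ is a block of the conditionally centered sum of the $v_j\otimes v_j$. The conditional mean of this sum has norm at most $\|\F_\beta\|^2+\|\F_{\beta'}\|^2$, and $\|v_j\|^2\le2\Lambda$. Apply~\eqref{eq:rudelson} conditionally, and then the Cauchy--Schwarz inequality and~\eqref{eq:column}. This gives $\expect\|\bM_S\|\le C\zeta+C\zeta^2\le C\zeta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Since $\Delta\le1$, we may assume that $\eta\le1$. Let $\Delta_1$ be the sum over $\beta,\beta'\in\{I,J\}$ of
\[
\|\W_\beta-\Q_\beta\|+\|\F_\beta^*\F_\beta-\W_\beta^2\|+\|\bA_\beta\bA_{\beta'}-\F_\beta\F_{\beta'}^*\| .
\]
By Lemmas~\ref{lem:bias} and~\ref{lem:sampling}, $\expect\Delta_1\le C\eta$. We show that $\Delta\le C\Delta_1$, and for this we may assume that $\Delta_1\le c$. Then
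\begin{equation}\label{eq:FF}
\F_\beta^*\F_\beta=\Q_\beta^2+O(\Delta_1)
\end{equation}
in operator norm. In particular $\|\bA_\beta\|^2=\|\F_\beta\F_\beta^*\|+O(\Delta_1)=1+O(\Delta_1)$, and so
\begin{equation}\label{eq:QQ}
\bQ_I\bQ_J=\bA_I\bA_J+O(\Delta_1)=\F_I\F_J^*+O(\Delta_1).
\end{equation}
Write $\lambda_k$ for the $k$th largest eigenvalue. We use Weyl's inequality, \eqref{eq:FF} twice, and the identity $\lambda_k(\mathcal X\mathcal X^*)=\lambda_k(\mathcal X^*\mathcal X)$. Up to errors $O(\Delta_1)$ that are uniform in $k$,
\[
\sigma_k(\bQ_I\bQ_J)^2\approx\lambda_k(\F_I\F_J^*\F_J\F_I^*)\approx\lambda_k(\F_I\Q_J^2\F_I^*)
=\lambda_k(\Q_J\F_I^*\F_I\Q_J)\approx\lambda_k(\Q_J\Q_I^2\Q_J).
\]
The last number is $\sigma_k(\Q_I\Q_J)^2$. Lemma~\ref{lem:sandwich} now gives~\eqref{eq:bracket}. \qed

\subsection{Proof of Theorem~\ref{thm:vectors}}\label{app:vectors}

The left-hand side of~\eqref{eq:vectors} is at most $k$, so we may assume that $\eta\le1$. Then $\eps\le\theta$, and hence $\theta^{-d/2}\le D$. Put $\varphi_j=\E_{s-\tau}f_j$, so that $x_j=\cR\varphi_j$. The function $\sigma_j^-f_j$ is the image of a unit vector under $\T^*_{s-\tau,t+\tau}$. By~\eqref{eq:nash}, $\sigma_j^-\|f_j\|_\infty\le C\sqrt D$. The entries of the Gram matrix $\mathbf G=(\langle x_j,x_l\rangle)_{j,l\le k}$ therefore have variance at most $CD/(m(\sigma_k^-)^2)$. Together with~\eqref{eq:mean}, this shows that
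\[
\Delta_2=\Delta_1+\|\mathbf G-\Id\|+\max_{j\le k}\|\F_I^*x_j-\W_I\varphi_j\|
\]
satisfies $\expect\Delta_2\le Ck\eta/\sigma_k^-$.

Write $e=\sum_{j\le k}\dist(x_j,\mathbb V_k)^2$ and $\nu_j=(\sigma_j^+)^2$. It suffices to prove that
\begin{equation}\label{eq:goal}
(\nu_k-\nu_{k+1})\,e\le\sum_{j\le k}\big(\nu_j-(\sigma_j^-)^2\big)+Ck\Delta_2 .
\end{equation}
Since $e\le k(1+\Delta_2)$, we may assume that $\Delta_2\le c$. By~\eqref{eq:QQ}, \eqref{eq:FF} and then~\eqref{eq:markov},
\[
\|\bQ_J\bQ_Ix_j\|^2\ge\|\Q_J\Q_I\varphi_j\|^2-C\Delta_2\ge\|\cP_{t+\tau}\varphi_j\|^2-C\Delta_2=(\sigma_j^-)^2-C\Delta_2 .
\]
Let $v_1,\dots,v_m$ be the left singular vectors of $\bQ_I\bQ_J$, and put $\omega_l=\sum_{j\le k}\langle x_j,v_l\rangle^2$. Then $\omega_l\le1+\Delta_2$, $\sum_l\omega_l\le k(1+\Delta_2)$ and $e=\sum_{l>k}\omega_l$. Sum the last display over $j$, and use the upper bound in~\eqref{eq:bracket}:
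\begin{align*}
\sum_{j\le k}(\sigma_j^-)^2-Ck\Delta_2\le\sum_l\nu_l\omega_l
&\le\sum_{l\le k}(\nu_l-\nu_k)\omega_l+\nu_k\sum_l\omega_l-(\nu_k-\nu_{k+1})e\\
&\le(1+\Delta_2)\sum_{l\le k}\nu_l-(\nu_k-\nu_{k+1})e .
\end{align*}
This proves~\eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

Here constants may also depend on $\theta$ and $g$. We write $O_{\prob}(b)$ for a quantity that is at most $C'b$ with probability at least $1-\alpha$, for every $\alpha$, with $C'$ as in the theorem. We may assume that $m$ is large. The choice of parameters gives
\[
D\le Cm^{1/4},\qquad \eta^2\le Cm^{-1/2},\qquad \|\W_\beta-\Q_\beta\|=O_\prob(m^{-1/2}).
\]

Let $\sigma=\sigma_k(\Q_I\Q_J)\ge g$, and choose unit vectors with $\Q_I\Q_J\psi=\sigma\varphi$ and $\Q_J\Q_I\varphi=\sigma\psi$. By~\eqref{eq:nash},
\[
\|\cP_r\cP_{r'}\|_{L^2\to L^\infty}\le C\big(1+(\kappa|r-r'|)^{-d/4}\big).
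\]
This has bounded average over $I\times J$ because $d<4$. So $\varphi$ and $\psi$ are bounded by a constant. By Lemma~\ref{lem:moments} with $q=1$, so are $\W_I\varphi$ and $\W_J\psi$.

Put $\bB=\bA_I\bA_J$, $x=\cR\varphi$ and $y=\cR\psi$. Both $\|x\|^2$ and $\|y\|^2$ equal $1+O_\prob(m^{-1/2})$. By~\eqref{eq:QQ}, \eqref{eq:mean} and the identity $\expect\|\cR h\|^2=\|h\|^2$,
\begin{equation}\label{eq:residual}
\bB y=\cR\W_I\W_J\psi+O_\prob(\eta)=\sigma x+O_\prob(\eta),\qquad \bB^Tx=\sigma y+O_\prob(\eta).
\end{equation}

Next we compute $\langle x,\bB y\rangle=\langle\bA_Ix,\bA_Jy\rangle$ more precisely. Write $\bA_Ix=\cR\W_I\varphi+e_I$ and $\bA_Jy=\cR\W_J\psi+e_J$. Conditioning the $j$th coordinate on $Z_j$ gives $\expect\|e_\beta\|^2\le CD/m$, and so $\langle e_I,e_J\rangle=O_\prob(D/m)$. For bounded $h$,
\[
\langle e_I,\cR h\rangle=\frac1{m^2}\sum_{i\ne j}W_I(Z_i,Z_j)\varphi(Z_i)h(Z_j)-\frac1m\sum_jh(Z_j)\W_I\varphi(Z_j).
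\]
Both sums have mean $\langle h,\W_I\varphi\rangle+O(1/m)$. By Lemma~\ref{lem:moments}, the kernel of the first has second moment at most $CD$ and bounded conditional means given either variable. Both variances are thus at most $C(1/m+D/m^2)$. So the two cross terms are $O_\prob(m^{-1/2})$. Finally, $\langle\cR\W_I\varphi,\cR\W_J\psi\rangle$ is a sample mean of bounded terms. Altogether,
\begin{equation}\label{eq:rayleigh}
\langle x,\bB y\rangle=\langle\W_I\varphi,\W_J\psi\rangle+O_\prob(m^{-1/2})=\sigma+O_\prob(m^{-1/2}).
\end{equation}

We now use the Kato--Temple bound~\cite[Section~11.7]{Parlett}. Let a unit vector have Rayleigh quotient $\varrho$ and residual norm $R$ for a symmetric matrix. If all eigenvalues except the one nearest to $\varrho$ are at distance at least $g/2$ from $\varrho$, then the nearest one is within $2R^2/g$ of $\varrho$.

Apply this to $\left(\begin{smallmatrix}0&\bB\\ \bB^T&0\end{smallmatrix}\right)$ and the normalized vector $(x,y)$. The eigenvalues are $\pm\sigma_j(\bB)$. By Theorem~\ref{thm:main} and~\eqref{eq:QQ}, with probability tending to one the separation condition holds and the nearest eigenvalue is $\sigma_k(\bB)$. By~\eqref{eq:residual} and~\eqref{eq:rayleigh},
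\[
\sigma_k(\bB)=\sigma+O_\prob(m^{-1/2}+\eta^2)=\sigma+O_\prob(m^{-1/2}).
\]

It remains to normalize. On mean-zero functions, $\|\cP_r\cP_{r'}\|\le e^{-c\kappa|r-r'|}$ by Poincar\'e's inequality. Hence $\sigma_2(\Q_\beta^2)\le1-c\theta$. The argument above, applied to two equal windows and $k=1$, gives $\|\bA_\beta\|^2=1+O_\prob(m^{-1/2})$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Choose $r_0\in(s,t)$ that is almost surely not an observation time. This excludes at most countably many values. Let $\Theta(x,y)$ be a doubly stochastic density. In the \emph{idealized dynamics}, a tracer performs Brownian motion, except that at time $r_0$ it jumps from $x$ to a point with density $\Theta(x,\cdot)$.

These dynamics are limits of flows of the form~\eqref{eq:gen}. For $d\ge2$, every doubly stochastic measure is a weak limit of the laws of $(x,\Psi x)$, where $x$ has law $\mu$ and $\Psi$ is the time-one map of a smooth time-dependent divergence-free field~\cite{BG}. Run this field at speed $1/h$ during a time $h$ near $r_0$. As $h\to0$, the motion of the diffusing tracer during this time converges in probability to $\Psi$. The heat kernels before and after $r_0$ are smooth. So along a diagonal sequence, the transition densities across $r_0$ converge uniformly to the idealized ones.

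It follows that the transfer operators converge in norm, and that singular functions of simple nonzero singular values converge uniformly up to sign. The joint law of the data and of the positions at time $s-\tau$ converges in total variation. Each argument below involves only finitely many $\Theta$. It therefore suffices to prove (i)--(iii) for idealized dynamics, with room in the constants.

Let $(x^i,y^i)$ be the positions of tracer $i$ just before and just after the jump. Given these pairs, the law of the data does not depend on $\Theta$. Divide the torus into cubes of side $\ell$, with $1/\ell$ an integer. Let $w_\ell$ be $1$ on one half of each cube and $-1$ on the other half. Multiplying $w_\ell$ by an independent fair sign on each cube gives a \emph{random coloring}, which always has mean zero.

\medskip
(i) Let $\chi,\chi'$ be independent random colorings and $\Theta(x,y)=1+\chi(x)\chi'(y)$. Then $\sigma_3^+=0$, and
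\[
\T_{s-\tau,t+\tau}f=\langle f,\mathbf 1\rangle\mathbf1+\langle f,\mathcal H\chi\rangle\,\mathcal H'\chi',
\]
where $\mathcal H,\mathcal H'$ are heat operators for times at most $2\tau$. During such a time a uniformly distributed tracer changes color with probability at most $\delta'=C\sqrt{\kappa\tau}/\ell$. So $\|\mathcal H\chi\|$ and $\|\mathcal H'\chi'\|$ are at least $1-2\delta'$, and $\sigma_2^-\ge1-4\delta'$. Moreover $f_2=\mathcal H\chi/\|\mathcal H\chi\|$. The unit vector $z=m^{-1/2}(\chi(x^i))_i$ therefore satisfies $\expect\|x_2-z\|^2\le4\delta'$.

Call tracer $i$ \emph{isolated} if no other $x^j$ lies in the cube of $x^i$, and no other $y^j$ lies in the cube of $y^i$. The number $m_0$ of tracers that are not isolated has mean at most $2m^2\ell^d$. For an isolated $i$, reverse $\chi$ on the cube of $x^i$ and $\chi'$ on the cube of $y^i$. This preserves the likelihood $\prod_j\Theta(x^j,y^j)$ and changes the sign of $z_i$ only. Hence, given the pairs, $z_iz_j$ has mean zero for all $j\ne i$, and the conditional mean of $z\otimes z$ has norm at most $\max\{1,m_0\}/m$.

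Given the pairs, $\mathbb V$ is independent of the colorings. Therefore $\expect\dist(z,\mathbb V)^2\ge1-2/m-4m\ell^d$, and
\[
\expect\dist(x_2,\mathbb V)^2\ge1-2/m-4m\ell^d-4\sqrt{\delta'} .
\]
Take $\ell$ comparable to a multiple of $\sqrt{\kappa\tau}$ so large that $4\sqrt{\delta'}\le\delta/4$. Then take $c_\delta$ so small that $4m\ell^d\le\delta/4$. Some pair of colorings does at least as badly as the average.

\medskip
(ii) Let $\Theta(x,y)=1+b\,w_1(x)w_1(y)$, with $b=\frac12$ or $b=\frac12+\frac14m^{-1/2}$. The $\chi^2$-divergence between the two laws of one pair is at most $1/(8m)$. By Pinsker's inequality, the two laws of the data are at total variation distance at most $1/4$.

Let $\mathcal H,\mathcal H'$ now be the heat operators for the times $r_0-s$ and $t-r_0$. By~\eqref{eq:markov}, $\Q_I\Q_J$ has rank two, with singular values $1$ and
\[
b\,\|\Q_I\E_s\mathcal Hw_1\|\,\|\Q_J\E_t\mathcal H'w_1\| .
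\]
The two norms do not depend on $b$. They are bounded below in terms of $\kappa$, $\tau$ and $t-s$, because
\[
\langle\E_sf,\Q_I\E_sf\rangle=\frac1\tau\int_I\|\T_{r,s}^*f\|^2\dd r
\]
and $\T_{r,s}$ is a heat operator, and likewise for $J$. So the two values of $\sigma_2$ differ by at least $3c_0m^{-1/2}$, and the gap condition holds. Every test between the two laws errs under one of them with probability at least $3/8$.

\medskip
(iii) Compare $\Theta=1$ with $\Theta(x,y)=1+\chi(x)w_1(y)$, where $\chi$ is a random coloring with $m^2\ell^d\le1/4$. If the $x^i$ lie in distinct cubes, the likelihood averaged over $\chi$ equals one. So the two laws of the data are at total variation distance at most $1/4$.

In the first case $\sigma_2(\T_{s,t})=0$. In the second, choose $r_0$ so close to $s$ that $\|\mathcal H\chi\|\ge1/2$ for all colorings. Then $\sigma_2(\T_{s,t})\ge\frac12\|\mathcal H'w_1\|\ge3c_0$. We conclude as in (ii).

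\medskip
(iv) Compare $u=0$, for which $\sigma_2^-=e^{-4\pi^2\kappa(t-s+2\tau)}$, with the following flow. Near $r_0$ it applies a map $\Psi$ very quickly, rests for a time $h$, and then applies $\Psi^{-1}$ very quickly. Tracers that do not diffuse return to their places. For small $h$, the two data sets therefore coincide with probability at least $3/4$.

Now let the law of $(x,\Psi x)$ tend weakly to $\mu\otimes\mu$. For mean-zero $f$, the function $f\circ\Psi^{-1}$ tends weakly to zero, and its heat evolution over the time $h$ tends to zero in norm. The heat operator from $s$ to the start of the stirring is compact. Hence $\sigma_2^+$ can be made arbitrarily small, by choosing first $\Psi$ and then the speed of the stirring. The intervals $[\sigma_2^-,\sigma_2^+]$ of the two flows are then at least $3c_0$ apart, and we conclude as in (ii). \qed

\end{document}
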